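\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Zero-range fluctuations on the percolation cluster]{A short proof of the
equilibrium fluctuations of the zero-range process on the percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gon\c{c}alves and Jara that the equilibrium
density field of a zero-range process on the supercritical percolation cluster has an
Ornstein-Uhlenbeck limit. An identity involving two sites replaces the block
estimates, and the proof works in every dimension $d\geq 2$.
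\end{abstract}

\maketitle

\section{Introduction}

Place particles on the infinite cluster of supercritical bond percolation in
$\bb Z^d$, and let them jump across open bonds at a rate determined by the occupation
of the departure site. A single particle rescales to a Brownian motion with a
deterministic diffusion coefficient \cite{BB}, \cite{MP}. Gon\c{c}alves and Jara
\cite{GJ} proved that in equilibrium, for $d\geq 3$, the fluctuations of the particle
density converge to a generalized Ornstein-Uhlenbeck process.

Their proof has two parts. The first one follows \cite{GJ0}. The test functions are
corrected by means of Faggionato's homogenization theorem \cite{Fag}, the corrected
field is shown to be tight, and its limit is identified through the martingale problem
of \cite{HS}. The second part is the {\em Boltzmann-Gibbs principle} of Brox and Rost
\cite{BR}, which linearizes the jump rate. It is proved by Chang's method \cite{Cha},
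which uses the ergodicity of the dynamics in a box and the equivalence of ensembles.
Since the trace of the cluster on a box may be disconnected, the boxes have to be
enlarged and sorted into good and bad ones, and the bad ones are controlled by the
chemical distance estimate of \cite{AP}.

The main point of this note is that no boxes are needed. We use what we call the
{\em two-site lemma}. Up to a small error, the nonlinear part of the jump rate at $x$
is a sum of currents along a path from $x$ to any other site $y$, plus the product of a
centered function at $x$ and a centered function at $y$. Time reversal shows that the
currents are negligible. The products are orthogonal, so they disappear when we average
over many sites $y$. This requires only that the cluster be infinite and connected. It
uses no percolation estimate, no ergodicity or spectral gap of the dynamics, and no
equivalence of ensembles.

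The lemma also shortens the first part, because it asks for no regularity of the test
functions. We may therefore let them evolve under the semigroup of the random walk, and
read off the limiting transition probabilities from the martingale central limit
theorem. The corrected field, tightness and the martingale problem are not needed. The
same lemma controls the quadratic variation, which is the step that excludes $d=2$ in
\cite{GJ}. As in \cite{GJ}, we take the scaling limit of one random walk as known.

Several of the ideas come from elsewhere. Evolving the test function is the method of
Nagy \cite{Nag} and Faggionato \cite{Fag} for the hydrodynamics of exclusion processes.
The ergodic argument in Lemma \ref{l:walk} is that of Chiarini, Floreani and Sau
\cite{CFS}. The bound on currents is an inequality of Kipnis-Varadhan type \cite{KV},
which we prove with the forward and backward martingales of Lyons and Zheng \cite{LZ}.
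The operator $\mc A$ of Section \ref{s:BG} is the Stein-Chen operator of a
birth-and-death chain \cite{Che}, \cite{BX}. The closest precedents of the two-site
lemma that we know are in Gon\c{c}alves, Jara and Simon \cite{GJS} and in Jara and
Menezes \cite{JM}. There, for polynomials in the occupation variables, one factor is
replaced by a spatial average without using a spectral gap. For the homogeneous
one-dimensional zero-range process, Labb\'e, Laslier, Toninelli and Zambotti
\cite{LLTZ} have a different method, which avoids the Boltzmann-Gibbs principle.

Section \ref{s:def} contains the definitions and the theorem. In Section \ref{s:field}
we deduce the theorem from the Boltzmann-Gibbs principle, and in Section \ref{s:BG} we
prove this principle. The appendix, which is not part of the proof, upgrades the
convergence to path space.

\section{Definitions and main result}
\label{s:def}

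\subsection{The percolation cluster and its random walk}

Let $d\geq 2$, and let $P$ be the law of Bernoulli bond percolation $\omega$ on
$\bb Z^d$ with parameter $p\in(p_c,1]$. Let $\mc C=\mc C(\omega)$ be the almost surely
unique infinite open cluster, and put $\theta=P(0\in\mc C)$. We write $x\sim y$ if
$x,y\in\mc C$ are joined by an open bond. Let $X_t$ be the random walk on $\mc C$ that
crosses each adjacent open bond at rate one. The following result defines its diffusion
coefficient.

\begin{proposition}[{\cite[Theorem 1.1]{BB}}; see also \cite{MP}]
\label{p:clt}
There is a constant $D=D(p,d)>0$ such that, for almost every $\omega$ with
$0\in\mc C$, the law of $X_t/\sqrt t$ given $X_0=0$ converges as $t\to\infty$ to the
Gaussian law $\mc N(0,2D\,\mathrm{Id})$.
\end{proposition}

The walk in \cite{BB} is the lazy walk in discrete time. Ours is obtained by running it
with an independent Poisson clock of rate $2d$. The normalization makes $D\Delta$ the
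limiting generator, as in \cite{GJ}.

\subsection{The zero-range process}

Let $g:\bb N_0\to[0,\infty)$ satisfy $g(0)=0$, $g(m)>0$ for $m\geq1$, and
$\sup_m|g(m+1)-g(m)|<\infty$. The zero-range process $\xi_t\in\bb N_0^{\mc C}$,
constructed in \cite{And}, has generator
\[
Lf(\xi)=\sum_{x\in\mc C}\sum_{y\sim x}g(\xi(x))\big[f(\xi-\delta_x+\delta_y)-f(\xi)\big],
\]
where $\delta_x$ stands for one particle at $x$. Its equilibrium measures $\nu_\rho$
are the product measures with marginal
\[
\mu(m)=\frac{1}{Z(\varphi)}\,\frac{\varphi^m}{g(1)\cdots g(m)},\qquad m\in\bb N_0,
\]
where $\varphi>0$ is smaller than the radius of convergence of $Z$. They are indexed by
the mean $\rho$ of $\mu$, so that $\varphi=\varphi(\rho)$. We fix one such density
$\rho>0$, and write $\varphi'=\varphi'(\rho)$. All moments of $\mu$ are finite. If
$\chi$ denotes its variance, then $d\rho/d\varphi=\chi/\varphi$, that is,
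$\varphi'\chi=\varphi$. We also have
\begin{equation}
\label{e:shift}
g(m+1)\mu(m+1)=\varphi\,\mu(m).
\end{equation}
In particular $\bar g=g-\varphi$ has mean zero under $\mu$.

Let $\bb E_n$ be the expectation for the process $\xi^n_t=\xi_{tn^2}$ started from
$\nu_\rho$. We use two standard properties of this Markov process. First, it is
stationary and reversible. Second, let $N^{x,y}_t$ count its jumps from $x$ to
$y\sim x$. No two of these counting processes jump together, and
\[
\widetilde N^{x,y}_t=N^{x,y}_t-n^2\int_0^t g(\xi^n_s(x))\,ds
\]
are orthogonal martingales, with predictable quadratic variations
$n^2\int_0^t g(\xi^n_s(x))\,ds$.

\subsection{The density fluctuations}

For $G$ in the Schwartz space $\mc S(\bb R^d)$, set
\[
\mc Y^n_t(G)=\frac1{n^{d/2}}\sum_{x\in\mc C}G(x/n)\big(\xi^n_t(x)-\rho\big).
\]
Let $T_t=e^{t\varphi'D\Delta}$, which maps $\mc S(\bb R^d)$ into itself. The limit of
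$\mc Y^n$ will be the centered Gaussian process $\mc Y$ in $\mc S'(\bb R^d)$ with
covariance
\begin{equation}
\label{e:cov}
E\big[\mc Y_s(H)\,\mc Y_{s+t}(G)\big]=\theta\chi\int H\,T_tG\,dx,\qquad s,t\geq0.
\end{equation}
This is the stationary solution of
$d\mc Y=\varphi'D\Delta\mc Y\,dt+\sqrt{2\theta\varphi D}\,\nabla\cdot d\mc W$, driven by
space-time white noise. In \cite{GJ} it is called the generalized Ornstein-Uhlenbeck
process of mean zero and characteristics $\varphi'(\rho)D\Delta$,
$\sqrt{D\varphi(\rho)}\nabla$.\footnote{In the preprint version of \cite{GJ} the
quadratic variation of the noise is printed without the factor $2$. Given the drift and
the initial covariance stated there, stationarity forces this factor.}

\begin{theorem}
\label{t:main}
Let $d\geq2$. For almost every $\omega$, the finite-dimensional distributions of
$\mc Y^n$ converge to those of $\mc Y$.
\end{theorem}

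For $d\geq3$ this is the main theorem of \cite{GJ}.

\section{The fluctuation field along the semigroup}
\label{s:field}

\subsection{The semigroup of the random walk}

Let $\|\cdot\|_q$ be the norm of $\ell^q(\mc C)$ and $\la\cdot,\cdot\ra$ the inner
product of $\ell^2(\mc C)$, both for the counting measure. For $F:\mc C\to\bb R$ define
\[
\mc L_nF(x)=n^2\sum_{y\sim x}\big(F(y)-F(x)\big),\qquad
\Gamma_nF(x)=n^2\sum_{y\sim x}\big(F(y)-F(x)\big)^2 .
\]
For fixed $n$, the operator $\mc L_n$ is bounded on each $\ell^q$ and symmetric on
$\ell^2$. If $F\in\ell^1$, then $\sum_x\mc L_nF(x)=0$ and
$\|\Gamma_nF\|_1=-2\la F,\mc L_nF\ra$. Let $T^n_t=e^{t\varphi'\mc L_n}$, the transition
operator of $X$ at time $\varphi'tn^2$. For $G\in\mc S(\bb R^d)$ and $x\in\mc C$, put
$G^n(x)=n^{-d/2}G(x/n)$.

The next lemma is the only place where the law of the cluster matters. It is the
semigroup form \cite[Corollary 2.5]{Fag} of the homogenization theorem quoted in
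\cite{GJ}. For completeness we derive it from Proposition \ref{p:clt}, following
\cite{CFS}.

\begin{lemma}
\label{l:walk}
For almost every $\omega$, for all $t\geq0$ and all $G,H\in\mc S(\bb R^d)$,
\[
\la H^n,T^n_tG^n\ra\to\theta\int H\,T_tG\,dx
\qquad\text{and}\qquad
\|T^n_tG^n-(T_tG)^n\|_2\to0 .
\]
\end{lemma}

\begin{proof}
Let $\tau_x$ be the shift by $x$ and let $f$ be a bounded measurable function of
$\omega$. Almost surely, for all continuous and rapidly decreasing $H$,
\begin{equation}
\label{e:erg}
n^{-d}\sum_{x\in\bb Z^d}H(x/n)f(\tau_x\omega)\to E[f]\int H\,dx .
\end{equation}
This is the ergodic theorem on rational boxes, followed by an approximation of $H$ by
step functions. The choice $f=\mathbf 1\{0\in\mc C\}$ settles the case $t=0$.

Let $t>0$ and $r\in\bb N$. If $0\in\mc C$, let $\beta_r(\omega)$ be the supremum over
$s\geq r$ of the bounded Lipschitz distance between the law of $X_s/\sqrt s$, with
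$X_0=0$, and $\mc N(0,2D\,\mathrm{Id})$. Otherwise let $\beta_r(\omega)=0$. By
Proposition \ref{p:clt} and bounded convergence, $E[\beta_r]\to0$. Testing the two laws
against $z\mapsto G(x/n+\sqrt{\varphi't}\,z)$ we get, as soon as $\varphi'tn^2\geq r$,
\[
\big|\la H^n,T^n_tG^n-(T_tG)^n\ra\big|
\leq C(G,\varphi't)\,n^{-d}\sum_{x}|H(x/n)|\,\beta_r(\tau_x\omega).
\]
Let $n\to\infty$, using \eqref{e:erg} for the countably many functions $\beta_r$, and
then let $r\to\infty$. Together with the case $t=0$, this gives the first limit. For
the second one, expand the squared norm as
\[
\la G^n,T^n_{2t}G^n\ra-2\la(T_tG)^n,T^n_tG^n\ra+\la(T_tG)^n,(T_tG)^n\ra .
\]
Each of the three inner products tends to $\theta\int(T_tG)^2dx$.
\end{proof}

For the rest of this section we fix an $\omega$ for which Lemma \ref{l:walk} holds.

\subsection{The transition probabilities of the field}

The nonlinear part of the jump rate is
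\[
\mc V(m)=g(m)-\varphi-\varphi'\cdot(m-\rho).
\]
For $u\in L^2(\mu)$ and a continuous path $F:[0,t]\to\ell^1(\mc C)$, write
\[
I^n_t(u,F)=\int_0^t\sum_{x\in\mc C}F_s(x)\,u(\xi^n_s(x))\,ds .
\]
We prove the following estimates in Section \ref{s:BG}.

\begin{theorem}[Boltzmann-Gibbs principle]
\label{t:BG}
For each $t>0$ there is a sequence $\varepsilon_n\to0$ such that, for all $n$ and all
continuous $F:[0,t]\to\ell^1(\mc C)$,
\begin{align}
\label{e:BG2}
\bb E_n\big[I^n_t(\mc V,F)^2\big]&\leq\varepsilon_n\int_0^t\|F_s\|_2^2\,ds,\\
\label{e:BG1}
\bb E_n\big[I^n_t(\bar g,F)^2\big]&\leq\varepsilon_n\int_0^t\|F_s\|_1^2\,ds .
\end{align}
\end{theorem}

We also need the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. Let $M^n$
be square-integrable $(\mc F^n_s)$-martingales on $[0,t]$, starting at $0$, with jumps
bounded by constants that tend to $0$. Suppose that $\la M^n\ra$ is continuous and that
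$\la M^n\ra_s\to v(s)$ in probability for each $s$, where $v$ is deterministic and
continuous. The theorem states that $M^n_t$ converges in law to $\mc N(0,v(t))$.

These hypotheses survive a change of measure with density proportional to $2+U_n$,
where $U_n\in[-1,1]$ is $\mc F^n_0$-measurable. Hence
$E[U_n(e^{iM^n_t}-e^{-v(t)/2})]\to0$ for every such sequence $U_n$, which means that
\begin{equation}
\label{e:mclt}
E\big[e^{iM^n_t}\,\big|\,\mc F^n_0\big]\to e^{-v(t)/2}\quad\text{in }L^1 .
\end{equation}

\begin{proposition}
\label{p:trans}
Let $t>0$, $G\in\mc S(\bb R^d)$ and
$\sigma^2_t(G)=\theta\chi\int\big(G^2-(T_tG)^2\big)dx$. Then
\[
\bb E_n\big[e^{i\mc Y^n_t(G)}\,\big|\,\xi^n_0\big]
-e^{i\mc Y^n_0(T_tG)-\sigma_t^2(G)/2}\to0\quad\text{in }L^1 .
\]
\end{proposition}

\begin{proof}
Put $H_s=T^n_{t-s}G^n$, so that $\partial_sH_s=-\varphi'\mc L_nH_s$, and consider the
martingale
\begin{equation}
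\label{e:mart}
M^n_s=\sum_{x\in\mc C}\sum_{y\sim x}\int_0^s\big(H_r(y)-H_r(x)\big)\,d\widetilde N^{x,y}_r .
\end{equation}
Apply the product rule to $H_s(x)(\xi^n_s(x)-\rho)$ and sum over $x$. All sums converge
absolutely in $L^1$, since $s\mapsto H_s$ is smooth in $\ell^1$. The compensator of the
jumps contributes the drift $\sum_x\mc L_nH_s(x)\,\bar g(\xi^n_s(x))$, and the time
derivative contributes $-\varphi'\sum_x\mc L_nH_s(x)(\xi^n_s(x)-\rho)$. Therefore
\begin{equation}
\label{e:mild}
\mc Y^n_t(G)=\sum_{x\in\mc C}T^n_tG^n(x)\big(\xi^n_0(x)-\rho\big)
+I^n_t(\mc V,\mc L_nH)+M^n_t .
\end{equation}
The first term differs from $\mc Y^n_0(T_tG)$ by a variable with second moment
$\chi\|T^n_tG^n-(T_tG)^n\|_2^2$, which tends to $0$. For the other two terms we use the
energy identities
\begin{equation}
\label{e:energy}
\frac{d}{ds}\|H_s\|_2^2=\varphi'\|\Gamma_nH_s\|_1,\qquad
\frac{d}{ds}\|\Gamma_nH_s\|_1=4\varphi'\|\mc L_nH_s\|_2^2 .
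\end{equation}
Since $G$ is a Schwartz function, $\|\Gamma_nH_t\|_1=\|\Gamma_nG^n\|_1\leq C(G)$
uniformly in $n$. The second identity then gives
\[
\sup_{s\leq t}\|\Gamma_nH_s\|_1\leq C(G),\qquad
4\varphi'\int_0^t\|\mc L_nH_s\|_2^2\,ds\leq C(G).
\]
By Theorem \ref{t:BG}, both $I^n_t(\mc V,\mc L_nH)$ and $I^n_s(\bar g,\Gamma_nH)$,
$s\leq t$, tend to $0$ in $L^2$.

It remains to treat $M^n$. Its jumps are at most
$2\sup_s\|H_s\|_\infty\leq2n^{-d/2}\sup|G|$. By the first identity in \eqref{e:energy}
and the relation $\varphi=\varphi'\chi$,
\begin{align*}
\la M^n\ra_s&=\int_0^s\sum_{x\in\mc C}\Gamma_nH_r(x)\,g(\xi^n_r(x))\,dr\\
&=\chi\big(\|H_s\|_2^2-\|H_0\|_2^2\big)+I^n_s(\bar g,\Gamma_nH).
\end{align*}
By Lemma \ref{l:walk}, this converges in probability to
$v(s)=\theta\chi\int\big((T_{t-s}G)^2-(T_tG)^2\big)dx$. Thus \eqref{e:mclt} holds with
$v(t)=\sigma_t^2(G)$. Since $\mc Y^n_t(G)-\mc Y^n_0(T_tG)-M^n_t\to0$ in $L^2$ by
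\eqref{e:mild}, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $0\leq t_1<\dots<t_k$ and $G_1,\dots,G_k\in\mc S(\bb R^d)$. We show by induction on
$k$ that
\[
\Phi^n_k(G_1,\dots,G_k)=\bb E_n\Big[\exp\Big(i\sum_{j\leq k}\mc Y^n_{t_j}(G_j)\Big)\Big]
\]
converges to the corresponding quantity for $\mc Y$. For $k=1$ this is the central
limit theorem for weighted sums of i.i.d.\ variables, because $\|G_1^n\|_\infty\to0$
and $\|G_1^n\|_2^2\to\theta\int G_1^2\,dx$. For $k\geq2$, put $t=t_k-t_{k-1}$. The
Markov property, stationarity and Proposition \ref{p:trans} give
\[
\Phi^n_k(G_1,\dots,G_k)
=e^{-\sigma_t^2(G_k)/2}\,\Phi^n_{k-1}(G_1,\dots,G_{k-2},G_{k-1}+T_tG_k)+o(1).
\]
The process $\mc Y$ satisfies the same recursion with no error term. Indeed, by
\eqref{e:cov} the Gaussian variable $\mc Y_{t_k}(G_k)-\mc Y_{t_{k-1}}(T_tG_k)$ has
variance $\sigma_t^2(G_k)$ and is uncorrelated with, hence independent of,
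$\{\mc Y_s;s\leq t_{k-1}\}$.
\end{proof}

\section{The Boltzmann-Gibbs principle}
\label{s:BG}

We now prove Theorem \ref{t:BG}. Here $\mc C$ may be any infinite connected subgraph of
$\bb Z^d$, and the sequence $\varepsilon_n$ will not depend on it.

\subsection{A two-site lemma}

For a bounded function $a:\bb N_0\to\bb R$, define
\[
\mc Aa(m)=g(m)\,a(m-1)-\varphi\,a(m).
\]
Here and below, a term containing the factor $g(0)$ is zero. By \eqref{e:shift},
$\mc Aa$ has mean zero under $\mu$. Note that $\mc A1=\bar g$.

\begin{lemma}[Two-site lemma]
\label{l:two}
Let $\mc B$ be the space of bounded functions on $\bb N_0$ with mean zero under $\mu$.
\begin{itemize}
\item[i)] The function $\mc V$ lies in the closure of $\{\mc Aa;a\in\mc B\}$ in
$L^2(\mu)$.
\item[ii)] There is a constant $C=C(d,g,\rho)$ such that, for every bounded $a$, all
integers $k,n\geq1$ and every continuous $F:[0,t]\to\ell^1(\mc C)$,
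\[
\bb E_n\big[I^n_t(\mc Aa,F)^2\big]
\leq C\|a\|_\infty^2\Big(\frac{k^{d+1}}{n^2}+\frac tk\Big)\int_0^t\|F_s\|_1^2\,ds .
\]
If $a\in\mc B$, the same bound holds with $\|F_s\|_2$ in place of $\|F_s\|_1$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:BG}]
Take $k=\lceil n^{1/(d+1)}\rceil$, so that $k^{d+1}/n^2+t/k\to0$. Part ii) with $a=1$
is then \eqref{e:BG1}. Next, if $u\in L^2(\mu)$ has mean zero, the Cauchy-Schwarz
inequality in time, stationarity and the independence of the sites give
\begin{equation}
\label{e:static}
\bb E_n\big[I^n_t(u,F)^2\big]\leq t\,\|u\|_{L^2(\mu)}^2\int_0^t\|F_s\|_2^2\,ds .
\end{equation}
For $a\in\mc B$, apply \eqref{e:static} to $\mc V-\mc Aa$ and part ii) to $\mc Aa$. The
best constant in \eqref{e:BG2} thus satisfies
$\limsup_n\varepsilon_n\leq2t\|\mc V-\mc Aa\|_{L^2(\mu)}^2$. By part i), this bound can
be made arbitrarily small.
\end{proof}

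\subsection{Proof of the two-site lemma, part i)}

Let $u\in L^2(\mu)$ be orthogonal to $\mc Aa$ for every $a\in\mc B$. We must show that
$u$ is orthogonal to $\mc V$. Take
$a=\mathbf 1_{\{m\}}/\mu(m)-\mathbf 1_{\{0\}}/\mu(0)$. By \eqref{e:shift},
\[
0=\int u\,\mc Aa\,d\mu=\varphi\big[u(m+1)-u(m)\big]-\varphi\big[u(1)-u(0)\big].
\]
Hence $u$ is affine. Now $\mc V$ has mean zero, and \eqref{e:shift} gives
$\int m\,g(m)\,d\mu=\varphi\cdot(\rho+1)$, so that
$\int m\,\mc V(m)\,d\mu=\varphi-\varphi'\chi=0$. Thus $\mc V$ is orthogonal to every
affine function. \qed

\subsection{Proof of the two-site lemma, part ii)}

For an oriented open bond $e=(z,w)$ and a bounded local function $h$ of the
configuration, define the weighted current
\[
j_eh(\xi)=g(\xi(z))\,h(\xi-\delta_z)-g(\xi(w))\,h(\xi-\delta_w).
\]
It is linear in $h$ and changes sign when $e$ is reversed. Take finitely many distinct
bonds $e$, each with one orientation, and bounded local functions $h^e_s$ depending
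continuously on $s\in[0,t]$. We claim that
\begin{equation}
\label{e:current}
\bb E_n\Big[\Big(\int_0^t\sum_e j_eh^e_s(\xi^n_s)\,ds\Big)^2\Big]
\leq\frac{2\varphi}{n^2}\int_0^t\sum_e\|h^e_s\|_\infty^2\,ds .
\end{equation}
To see this, let $K$ be $n^2$ times the time integral on the left, and let
\[
J=\sum_{e=(z,w)}\int_0^th^e_s(\xi^n_{s-}\wedge\xi^n_s)\,\big(dN^{z,w}_s-dN^{w,z}_s\big).
\]
At a jump from a site $z$ we have $\xi^n_{s-}\wedge\xi^n_s=\xi^n_{s-}-\delta_z$. So
$J-K$ is a sum of stochastic integrals against the orthogonal martingales
$\widetilde N$, and
\[
\bb E_n\big[(J-K)^2\big]\leq2\varphi n^2\int_0^t\sum_e\|h^e_s\|_\infty^2\,ds .
\]
Now compute $J$ and $K$ for the path reversed on $[0,t]$, with the weights $h^e_{t-s}$.
Each jump keeps its weight and changes direction, so $J$ becomes $-J$, while $K$ is
unchanged. By reversibility, $\bb E_n[(J+K)^2]$ obeys the same bound. Since
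$2K^2\leq(J-K)^2+(J+K)^2$, we obtain \eqref{e:current}.

We turn to the estimate in ii). By \eqref{e:static} we may assume that all the $F_s$
vanish outside one finite set. As $\mc C$ is infinite and connected, each $x\in\mc C$
is the starting point of a self-avoiding open path $\gamma_x=(x=x_0,x_1,\dots,x_k)$.
Put $h_x(\xi)=a(\xi(x))$. For $1\leq l\leq k$ the currents along the path telescope,
and since $x_l\neq x$,
\[
\sum_{i=1}^lj_{(x_{i-1},x_i)}h_x(\xi)=g(\xi(x))\,a(\xi(x)-1)-g(\xi(x_l))\,a(\xi(x)).
\]
Rearranging gives the two-site identity
\begin{equation}
\label{e:two}
\mc Aa(\xi(x))=\sum_{i=1}^lj_{(x_{i-1},x_i)}h_x(\xi)+a(\xi(x))\,\bar g(\xi(x_l)).
\end{equation}
Average \eqref{e:two} over $l=1,\dots,k$, multiply by $F_s(x)$ and sum over $x$.
Collecting the currents bond by bond, we get
\[
\sum_xF_s(x)\,\mc Aa(\xi(x))=\sum_ej_eh^e_s(\xi)+R_s(\xi),
\]
where $\|h^e_s\|_\infty\leq\|a\|_\infty\sum_{x:\,e\in\gamma_x}|F_s(x)|$ and
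\[
R_s(\xi)=\sum_xF_s(x)\,a(\xi(x))\,\frac1k\sum_{l=1}^k\bar g(\xi(x_l)).
\]

Each path has $k$ bonds, and each bond lies on at most $(2k+1)^d$ paths. By the
Cauchy-Schwarz inequality,
\[
\sum_e\|h^e_s\|_\infty^2\leq k(2k+1)^d\|a\|_\infty^2\|F_s\|_2^2 .
\]
In view of \eqref{e:current} and $\|F_s\|_2\leq\|F_s\|_1$, the currents account for the
term $k^{d+1}/n^2$ in both cases of ii).

It remains to bound $R_s$. The sites $x_1,\dots,x_k$ are distinct, so the average over
$l$ has second moment $\kappa/k$ under $\nu_\rho$, where $\kappa=\int\bar g^2d\mu$. By
the triangle inequality,
\[
\int R_s^2\,d\nu_\rho\leq\frac{\kappa}{k}\|a\|_\infty^2\|F_s\|_1^2 .
\]
Suppose now that $a\in\mc B$. Two products of the form $a(\xi(x))\bar g(\xi(y))$,
$x\neq y$, are then orthogonal unless they involve the same pair of sites, because
otherwise some centered factor is independent of the other three. Each unordered pair
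occurs at most twice in $R_s$, and therefore
\[
\int R_s^2\,d\nu_\rho
\leq2\sum_x\sum_{l=1}^k\frac{F_s(x)^2}{k^2}\,\kappa\|a\|_\infty^2
=\frac{2\kappa}{k}\|a\|_\infty^2\|F_s\|_2^2 .
\]
Finally,
$\bb E_n[(\int_0^tR_s(\xi^n_s)ds)^2]\leq t\int_0^t\!\int R_s^2\,d\nu_\rho\,ds$. This
accounts for the term $t/k$ in both cases. \qed

\appendix
\section{Convergence in path space}

Time reversal also gives tightness of the field itself, by the argument of \cite{LZ}.
In \cite{GJ}, tightness is stated for the corrected field only.

\begin{proposition}
For almost every $\omega$ and every $t>0$, the convergence in Theorem \ref{t:main}
holds in law in the Skorohod space $\mc D([0,t],\mc S'(\bb R^d))$.
\end{proposition}

\begin{proof}
By Mitoma's criterion \cite{Mit}, it is enough to prove that $\mc Y^n(G)$ is tight for
each $G\in\mc S(\bb R^d)$. Let $M^n$ be the martingale \eqref{e:mart} with
$H_r\equiv G^n$, and let $\widehat M^n$ be the same functional of the path reversed on
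$[0,t]$. The two have the same law. Subtracting the forward and backward decompositions
cancels the drift:
\[
2\big(\mc Y^n_s(G)-\mc Y^n_0(G)\big)=M^n_s-\widehat M^n_t+\widehat M^n_{(t-s)-}.
\]
Since $\|\Gamma_nG^n\|_1\leq C(G)$, the triangle inequality gives
$\bb E_n[(\la M^n\ra_s-\la M^n\ra_r)^2]\leq C(s-r)^2$. By Kolmogorov's criterion,
$\la M^n\ra$ is $C$-tight, that is, tight with continuous limit points. Martingales
starting at $0$ with $C$-tight predictable quadratic variations and uniformly vanishing
jumps are $C$-tight \cite[VI.4.13 and VI.3.26]{JS}. This property is preserved by time
reversal and by sums, and $\mc Y^n_0(G)$ is bounded in $L^2$. Hence $\mc Y^n(G)$ is
tight.
\end{proof}

\end{document}
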